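\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\oF}{\overline{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}
\numberwithin{equation}{section}

\title{\bf\large\MakeUppercase{A short proof of a moderate deviation bound in Poisson approximation}}
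\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Xia bounded the relative error of translated Poisson approximation to the right tail of a locally dependent sum. We give a short proof of their theorem, with the same constants, that uses no birth-death processes and no earlier estimates of Stein's factors. Two elementary integrals solve the Stein equation on all the integers, negative ones included, and the required estimates follow from the convexity of geometric sequences. The proof also removes a left tail probability from the bound, which the original method could not do, and it allows the threshold to lie below the mean. The size-biased and zero-biased versions follow in a few lines.
\end{abstract}

\section{Introduction}

The model for results on moderate deviations is Cram\'er's theorem (see \cite[Chapter~VIII]{Petrov75}). If $S_n$ is the sum of $n$ independent copies of a standardised random variable whose moment generating function is finite near the origin, and $\Phi$ is the standard normal distribution function, then
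$$\frac{\PP(S_n\ge z\sqrt n)}{1-\Phi(z)}=1+O\left(\frac{1+z^3}{\sqrt n}\right),\qquad 0\le z\le n^{1/6}.$$
For counts of rare events one wants a Poisson tail in the denominator. Such results were obtained for independent indicators in \cite{BHJ,CC92,BCC95}, and for dependent indicators, with unspecified constants, in \cite{CFS}. Liu and Xia \cite[Theorem~2.1]{LX} gave a fully explicit bound for locally dependent non-negative integer valued summands, in which the Poisson distribution may be translated. That theorem is our subject. We know of no proof of it other than the original one.

The proof in \cite{LX} uses the Stein-Chen method \cite{Chen75}, and much of it is spent on the shape of the solution of the Stein equation. The solution is represented through a birth-death process and evaluated with three lemmas of \cite{BX01}. The signs of its second differences are then found from a coupling, the strong Markov property and two stochastic comparisons of passage times. The translated sum can also be negative, where the equation has not been solved, so a boundary error is split off and estimated separately. Such an error is usual in translated Poisson approximation, where the solution is set to zero on the negative integers (see, e.g., \cite{Roellin07,BRR19}). The following example suggests a better continuation.

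\begin{exam}\label{exam1}{\rm
For the Poisson distribution with mean $1$ and the tail $[k,\infty)$, $k\ge3$, the Stein equation to the left of $k$ can be normalised to $g(j+1)-jg(j)=1$. This forces the values at $j=1,2,3$. Here are two ways of continuing them.
\begin{center}
\begin{tabular}{c|cccccc}
$j$&$-2$&$-1$&$0$&$1$&$2$&$3$\\ \hline
convention of \cite{LX}&$0$&$0$&$1$&$1$&$2$&$5$\\[2pt]
$\int_1^\infty s^{j-1}e^{1-s}\,ds$&$0.298$&$0.404$&$0.596$&$1$&$2$&$5$
\end{tabular}
\end{center}
The first sequence violates the equation at every $j\le-2$, and it is not convex. The second (shown rounded) satisfies the equation at every integer. It is increasing and convex because each sequence $j\mapsto s^{j-1}$ with $s>1$ is.}
\end{exam}

We take this integral as the definition of the solution on $(-\infty,k]$, and a multiple of the same integral over $(0,1)$ as its definition on $[k,\infty)$. This replaces all of the Markov process analysis, and no boundary error arises. What remains is one identity for a Lipschitz function.

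Several ingredients are known. At positive arguments, the integral over $(1,\infty)$ is used in \cite[proof of Lemma~4.3]{CFS} to show that the first difference is monotone below the threshold. Monotonicity and convexity of both branches on the positive integers are in \cite{BX01,BX06}. Expansions over two nested neighbourhoods go back to \cite{BKR89}, and conditional smoothing is used for translated Poisson approximation in \cite{Roellin05}. Our expansion is a condensed form of that in \cite{LX}, from which we also take the idea of combining the signs of the second differences with the largest conditional point probability. The new step is to continue the solution by the same integral to all of $\Z$, so that both the equation and those signs survive. A Stein equation on $\Z$ also appears in \cite{GX06}, but there the approximating distribution is changed.

Section~\ref{secMain} states the results, Section~\ref{secExamples} gives three brief examples, and Section~\ref{secProof} contains the proofs. Statements of \cite{CFS,LX} are numbered as in the arXiv versions.

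\section{The main results}\label{secMain}

We begin with the constants of \cite{LX}. For $\lambda>0$, let $Y\sim\Pn(\lambda)$ be Poisson with mean $\lambda$, and write $\pi_j=\PP(Y=j)$, $F(j)=\PP(Y\le j)$ and $\oF(j)=\PP(Y\ge j)$. For an integer $k\ge1$, put
$$\bc_0=\frac{F(k-1)}{k\pi_k},\qquad
\rho_-=\frac{F(k-2)}{F(k-1)}\cdot\frac{\lambda}{k-1},\qquad
\rho_+=\frac{\oF(k+1)}{\oF(k)}\cdot\frac k\lambda,$$
$$\bc_1=\bc_1(\lambda,k)=\bc_0\{1-\min(\rho_-,\rho_+)\},\qquad
\bc_2=\bc_2(\lambda,k)=\bc_0(2-\rho_--\rho_+).$$
When $k=1$, the formula for $\rho_-$ reads $0/0$ and we take $\rho_-=0$; see Remark~\ref{remk1}.

Let $\{X_i:\ i\in\ci\}$ be a finite or countable family of non-negative integer valued random variables. The dependence condition is that of \cite{ChenShao04}.
\begin{description}
\item[(LD2)] Every $i\in\ci$ has neighbourhoods $A_i\subset B_i\subset\ci$ for which $X_i$ is independent of $\{X_j:\ j\notin A_i\}$, and $\{X_j:\ j\in A_i\}$ is independent of $\{X_j:\ j\notin B_i\}$.
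\end{description}
Put
$$W=\sum_{i\in\ci}X_i,\qquad Z_i=\sum_{j\in A_i}X_j,\qquad Z_i'=\sum_{j\in B_i}X_j,$$
and let $\mu_i=\E X_i$, $\mu=\E W$ and $\sigma^2=\Var(W)$ be finite.

\begin{thm}\label{thm1}
Suppose that (LD2) holds. For each $i$, let $\cf_i$ be a $\sigma$-algebra with respect to which $\{X_j:\ j\in B_i\}$ is measurable, and let
$$\theta_i=\esssup\max_j\PP(W=j\mid\cf_i).$$
If $a<\mu$ and $k\ge1$ are integers, $\lambda=\mu-a$ and $Y\sim\Pn(\lambda)$, then
\begin{align}
\left|\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}-1\right|
\le{}&\bc_2\sum_{i\in\ci}\theta_i\Big\{|\E[(X_i-\mu_i)Z_i]|\,\E Z_i'\nonumber\\
&\qquad+\E\big[|X_i-\mu_i|Z_i(Z_i'-Z_i/2-1/2)\big]\Big\}+\bc_1|\lambda-\sigma^2|.\label{main}
\end{align}
\end{thm}

\begin{rem}{\rm
Theorem~2.1 of \cite{LX} is \eqref{main} with the further assumption $k>\lambda$ and the further term $\PP(W-a<-1)$ on the right. Remark~2.6 there notes that the method used cannot remove this term.}
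\end{rem}

\begin{rem}\label{remk1}{\rm
The statement in \cite{LX} leaves $\rho_-$ undefined for $k=1$. The normalisation of the Stein solution in that paper suggests $\rho_-=1$, which gives smaller constants. Our results hold with this value too if $a\le0$ (Remark~\ref{remproof}). For $a\ge1$ this value can make the bound false, even with the term $\PP(W-a<-1)$ restored (Section~\ref{seck1}).}
\end{rem}

\begin{cor}\label{cor1}
If the $X_i$ are independent and $\theta_i=\max_j\PP(W-X_i=j)$, then the left side of \eqref{main} is at most
$$\bc_2\sum_{i\in\ci}\theta_i\Big\{\mu_i\Var(X_i)+\tfrac12\E\big[|X_i-\mu_i|X_i(X_i-1)\big]\Big\}+\bc_1|\lambda-\sigma^2|.$$
\end{cor}

In the next two theorems, $W$ is any non-negative integer valued random variable with mean $\mu\in(0,\infty)$, and $a$, $k$, $\lambda$ and $Y$ are as in Theorem~\ref{thm1}. Recall that $W^s$ has the $W$-size biased distribution if $\E[Wh(W)]=\mu\E h(W^s)$ for all bounded $h$.

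\begin{thm}\label{thm2}
For any coupling of $W$ and $W^s$,
$$\left|\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}-1\right|\le\bc_1\big\{\mu\E|W+1-W^s|+|\mu-\lambda|\big\}.$$
\end{thm}

Write $\Delta h(j)=h(j+1)-h(j)$. If $W$ has finite variance $\sigma^2$, an integer valued $W^\star$ has the discrete $W$-zero biased distribution \cite{GX06} if $\E[(W-\mu)h(W)]=\sigma^2\E\Delta h(W^\star)$ for all bounded $h$.

\begin{thm}\label{thm3}
For any coupling of $W$ and $W^\star$, with $R=W^\star-W$ and $\theta_R=\max_j\PP(W=j\mid R)$,
$$\left|\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}-1\right|\le\bc_2\sigma^2\E[|R|\theta_R]+\bc_1|\lambda-\sigma^2|.$$
\end{thm}

\begin{rem}{\rm
These correspond to Theorems~2.7 and~2.9 of \cite{LX}, again without $\PP(W-a<-1)$. The latter is printed with $|\lambda-\sigma^2|\lambda^{-1}$ in place of $|\lambda-\sigma^2|$. Its proof does not produce the factor $\lambda^{-1}$, and Section~\ref{seczero} shows that the factor cannot be included.}
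\end{rem}

\section{Examples}\label{secExamples}

The first example shows the effect of removing the left tail term. The other two justify the remarks above. None is needed for the proofs.

\subsection{Poisson-binomial trials}

Let $X_1,\dots,X_n$ be independent indicators with means $p_i\in(0,1)$, and let $\theta_i$ be as in Corollary~\ref{cor1}.

\begin{prop}
With $m=\sum_{i=1}^np_i^2$, $a=\lfloor m\rfloor$ and $\lambda=\mu-a$, every integer $k\ge1$ satisfies
\begin{equation}
\left|\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}-1\right|\le\bc_2\sum_{i=1}^n\theta_ip_i^2(1-p_i)+\bc_1(m-a).\label{PB}
\end{equation}
\end{prop}

\noindent{\bf Proof} Apply Corollary~\ref{cor1}, using $X_i(X_i-1)=0$ and $\sigma^2=\mu-m$.\qed

\medskip
Thus the term $e^{-(\lambda+2)^2/(2\mu)}$ in \cite[Proposition~3.1]{LX}, which estimates $\PP(W-a<-1)$, can be deleted.

\subsection{The threshold $k=1$}\label{seck1}

In \eqref{PB}, take $n=2$, $p_1=3/5$, $p_2=4/5$ and $k=1$. Then $a=m=1$, $\lambda=\sigma^2=2/5$, $\PP(W-a<-1)=0$ and $\sum_i\theta_ip_i^2(1-p_i)=0.192$. The left side is $0.48/(1-e^{-2/5})-1\approx0.456$. Since $\bc_0=5/2$ and $\rho_+\approx0.4668$, the right side is about $0.736$ with $\rho_-=0$, but it would be only about $0.256$ with $\rho_-=1$.

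\subsection{A translated Poisson variable}\label{seczero}

Let $W\sim\Pn(\varepsilon)$ with $0<\varepsilon<1$, so that we may take $W^\star=W$ and $R=0$. Let $a=-2$ and $k=3$, giving $\lambda=2+\varepsilon$ and $|\lambda-\sigma^2|=2$. As $\varepsilon\to0$, the relative error tends to $1$. At $(\lambda,k)=(2,3)$ we have $\bc_0=5/4$, $\rho_-=3/5$ and $\rho_+\approx0.663$, so $\bc_1=1/2$. Hence the bound of Theorem~\ref{thm3} also tends to $1$. With an extra factor $\lambda^{-1}$ it would tend to $1/2$, while $\PP(W-a<-1)=0$.

\section{The proofs of the main results}\label{secProof}

The Stein-Chen method writes the approximation error as an expectation of $\lambda g(j+1)-jg(j)$ for a suitable $g$. The following lemma supplies all that we need about $g$.

\begin{lma}\label{lma1}
For $\lambda>0$ and an integer $k\ge1$, there is a bounded $g:\Z\to\R$ such that
\begin{description}
\item[{\rm(i)}] $\lambda g(j+1)-jg(j)=1-\bone_{\{j\ge k\}}/\oF(k)$ for all $j\in\Z$;
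\item[{\rm(ii)}] $|\Delta g(j)|\le\bc_1$ for all $j\in\Z$;
\item[{\rm(iii)}] $\big|\sum_{j\in\Z}q_j\Delta^2g(j)\big|\le\bc_2\theta$ whenever $0\le q_j\le\theta$ for all $j\in\Z$.
\end{description}
\end{lma}

\noindent{\bf Proof of Lemma~\ref{lma1}} Put
$$u(j)=\int_1^\infty s^{j-1}e^{\lambda(1-s)}\,ds\quad(j\in\Z),\qquad
v(j)=\int_0^1s^{j-1}e^{\lambda(1-s)}\,ds\quad(j\ge1).$$
Integrating the derivative of $s^je^{\lambda(1-s)}$ over the two ranges gives
\begin{equation}
\lambda u(j+1)-ju(j)=1,\qquad\lambda v(j+1)-jv(j)=-1.\label{rec}
\end{equation}
For $j\ge1$, the integrand multiplied by $j\pi_j$ is $\lambda^js^{j-1}e^{-\lambda s}/(j-1)!$, the density of the $j$th point of a Poisson process of rate $\lambda$. This point lies in $(0,1]$ with probability $\oF(j)$, so
\begin{equation}
u(j)=\frac{F(j-1)}{j\pi_j},\qquad v(j)=\frac{\oF(j)}{j\pi_j},\qquad j\ge1.\label{values}
\end{equation}
Define
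$$g(j)=u(j)\quad(j\le k),\qquad g(j)=\frac{F(k-1)}{\oF(k)}\,v(j)\quad(j\ge k).$$
By \eqref{values}, both formulas give $g(k)=\bc_0$. Since $F(k-1)=1-\oF(k)$, (i) is \eqref{rec}.

The sequence $j\mapsto s^{j-1}$ is positive and convex; it increases if $s>1$ and decreases if $s<1$. Hence $0<g\le g(k)$ and, with $\alpha=\Delta g(k-1)$ and $\beta=-\Delta g(k)$,
\begin{equation}
0\le\dots\le\Delta g(k-2)\le\Delta g(k-1)=\alpha,\qquad
-\beta=\Delta g(k)\le\Delta g(k+1)\le\dots\le0.\label{shape}
\end{equation}
By \eqref{values}, $g(k+1)=\rho_+\bc_0$, and $g(k-1)=\rho_-\bc_0$ if $k\ge2$. If $k=1$, then $g(k-1)>0=\rho_-\bc_0$. Thus $\max(\alpha,\beta)\le\bc_1$, which gives (ii), and $\alpha+\beta\le\bc_2$. Finally, \eqref{shape} shows that $\Delta^2g(k-1)=-(\alpha+\beta)$, and that the other second differences are non-negative with sum at most $\alpha+\beta$. So the sum in (iii) lies between $-(\alpha+\beta)\theta$ and $(\alpha+\beta)\theta$.\qed

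\vskip10pt
\noindent{\bf Proof of Theorem~\ref{thm1}} Let $G(j)=g(j-a)$. As $\lambda+a=\mu$, Lemma~\ref{lma1}~(i) at $j=W-a$ gives
\begin{equation}
\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}-1=\E[(W-\mu)G(W)]-\lambda\E\Delta G(W).\label{stein}
\end{equation}
Write $\xi_i=X_i-\mu_i$ and $c_i=\E[\xi_iZ_i]$. Since $\xi_i$ is centred and independent of $W-Z_i$, we have $\sum_ic_i=\sum_i\E[\xi_iW]=\sigma^2$. So the right side of \eqref{stein} equals
$$\sum_{i\in\ci}e_i+(\sigma^2-\lambda)\E\Delta G(W),\qquad\text{where }e_i=\E[\xi_iG(W)]-c_i\E\Delta G(W).$$
(The sums converge absolutely because $\sum_i|\xi_i|\le W+\mu$ and $\E W^2<\infty$.) By Lemma~\ref{lma1}~(ii), the term in $\sigma^2-\lambda$ has modulus at most $\bc_1|\lambda-\sigma^2|$.

Fix $i$, and define the random function
$$\varphi(r)=\sum_j\Delta G(j-r)\,\PP(W=j\mid\cf_i),\qquad r\in\Z.$$
Then $\varphi(T)=\E[\Delta G(W-T)\mid\cf_i]$ for every integer valued $\cf_i$-measurable $T$. By Lemma~\ref{lma1}~(iii) with $q_j=\PP(W=j+a+r\mid\cf_i)$, almost surely
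\begin{equation}
|\varphi(r-1)-\varphi(r)|\le\bc_2\theta_i\quad\text{for all }r\in\Z.\label{lip}
\end{equation}
By (LD2), $\xi_i$ is independent of $W-Z_i$, and $\xi_iZ_i$ is independent of $W-Z_i'$ (note that $i\in A_i$ unless $X_i$ is constant). As $\xi_i$, $Z_i$ and $Z_i'$ are $\cf_i$-measurable, these two facts give
\begin{align*}
\E[\xi_iG(W)]&=\E\big[\xi_i\{G(W)-G(W-Z_i)\}\big]=\E\Big[\xi_i\sum_{r=1}^{Z_i}\varphi(r)\Big],\\
\E[\xi_iZ_i\varphi(Z_i')]&=\E[\xi_iZ_i\Delta G(W-Z_i')]=c_i\E\varphi(Z_i').
\end{align*}
Subtracting, and using $\E\Delta G(W)=\E\varphi(0)$, we obtain
$$e_i=\E\Big[\xi_i\sum_{r=1}^{Z_i}\{\varphi(r)-\varphi(Z_i')\}\Big]+c_i\E[\varphi(Z_i')-\varphi(0)].$$
Since $0\le Z_i\le Z_i'$, \eqref{lip} yields
$$|e_i|\le\bc_2\theta_i\Big\{\E\Big[|\xi_i|\sum_{r=1}^{Z_i}(Z_i'-r)\Big]+|c_i|\,\E Z_i'\Big\}.$$
The inner sum is $Z_i(Z_i'-Z_i/2-1/2)$, and \eqref{main} follows.\qed

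\vskip10pt
\noindent{\bf Proof of Corollary~\ref{cor1}} Use Theorem~\ref{thm1} with $A_i=B_i=\{i\}$ and $\cf_i=\sigma(X_i)$.\qed

\vskip10pt
\noindent{\bf Proof of Theorem~\ref{thm2}} Identity \eqref{stein} holds for every integer valued $W$ with mean $\mu$. Its right side now equals
$$\mu\E[G(W^s)-G(W+1)]+(\mu-\lambda)\E\Delta G(W),$$
and Lemma~\ref{lma1}~(ii) bounds both terms.\qed

\vskip10pt
\noindent{\bf Proof of Theorem~\ref{thm3}} Define $\varphi$ as above with $\sigma(R)$ in place of $\cf_i$, so that \eqref{lip} holds with $\theta_R$ in place of $\theta_i$. The right side of \eqref{stein} equals
$$\sigma^2\E[\varphi(-R)-\varphi(0)]+(\sigma^2-\lambda)\E\Delta G(W).$$
Apply \eqref{lip} to the first term and Lemma~\ref{lma1}~(ii) to the second.\qed

\begin{rem}\label{remproof}{\rm
If $a\le0$, then $W-a\ge0$, so Lemma~\ref{lma1}~(i) is used only for $j\ge0$. When $k=1$ we may therefore reset $g(j)=g(1)$ for $j\le0$. Then (i) still holds for $j\ge0$, and \eqref{shape} holds with $\alpha=0$. The same proofs give all the bounds with $\rho_-=1$, as claimed in Remark~\ref{remk1}.}
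\end{rem}

\begin{rem}{\rm
If $a\ge1$, the continuation matters for the second differences as well as for the equation. The solution $f$ in \cite{LX} equals $-\oF(k)g$ on the positive integers, with $f(0)=f(1)$ and $f(j)=0$ for $j<0$. The argument there uses $\Delta^2f(j)\le0$ for all $j\ne k-1$, whereas this convention gives $\Delta^2f(-1)=\oF(k)/\lambda>0$. With our continuation, \eqref{shape} holds on the whole of $\Z$ and this difficulty does not occur.}
\end{rem}

\end{document}
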